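\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\FOL}{\mathrm{FOL}}
\newcommand{\CFOL}{\mathrm{CFOL}}
\newcommand{\CMSOL}{\mathrm{CMSOL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\heq}{\rightleftarrows}

\title{Connection Matrices and Homomorphism Numbers:\\ A Converse of the Finite Rank Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
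Kotek and Makowsky showed that properties definable in $\CFOL$, First Order Logic with modular counting, have connection matrices of finite rank for all product-like operations. Labai and Makowsky asked whether the converse holds. We prove the converse, over all finite structures and with no bound on their width, for every property which is determined by the existence and the number modulo some $m$ of homomorphisms into the structure. The case $m=1$ is a logic-free form of Rossman's Homomorphism Preservation Theorem: the theorem follows from the finite rank of a single matrix, and so it holds in every logic with a Feferman--Vaught Theorem for product-like operations. For $m>1$ we obtain a preservation theorem for modular counting. We also show that some invariance is necessary, since every graph parameter agrees on almost all graphs with a parameter for which all these ranks are finite.
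\end{abstract}

\section{Introduction}

\subsection*{Difficulties in proving definability}

It is hard to produce a formula from a semantic hypothesis when only finite structures are allowed. Compactness is not available, and most of the classical preservation theorems fail, beginning with the {\L}o\'s--Tarski Theorem \cite{Tait}. The main exception is due to B.~Rossman \cite{Ros08}: a sentence of First Order Logic $\FOL$ which is preserved under homomorphisms between finite structures is equivalent, on finite structures, to an existential positive sentence. Here the property is assumed to be definable from the start.

A second kind of definability theorem assumes only that a congruence has finite index. For words this is the Myhill--Nerode Theorem combined with B\"uchi's Theorem. For $\CMSOL$, Monadic Second Order Logic with modular counting, such theorems were proved by M.~Boja\'nczyk and M.~Pilipczuk for bounded tree-width \cite{BP}, and by S.~Siebertz for bounded clique-width \cite{Sie}. Here the structures are assumed to be tree-like.

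In this paper we prove a definability theorem which makes neither assumption.

\subsection*{Connection matrices}

For a parameter $f$ and a binary operation $\Box$ on structures, the \emph{connection matrix} $M(\Box,f)$ has the entry $f(A\Box B)$ in row $A$ and column $B$. M.~Freedman, L.~Lov\'asz and A.~Schrijver \cite{FLS} used such matrices to characterize partition functions. Their use in logic goes back to \cite{GKM}. T.~Kotek and J.A.~Makowsky \cite{KM} proved a Feferman--Vaught Theorem for $\CFOL$, the extension of $\FOL$ by modular counting quantifiers. They deduced that $\CFOL$-definable properties have \emph{finite P-rank}: their connection matrices have finite rank for every product-like operation. This is a convenient tool for proving non-definability.

N.~Labai and J.A.~Makowsky \cite[Problem~2]{LM} asked whether the tool is complete: is every property of finite P-rank definable in $\CFOL$? This belongs to the problem of characterizing the logics which have a Feferman--Vaught Theorem on finite structures \cite[Section~7]{Mak}.

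\subsection*{Properties determined by homomorphism numbers}

By a theorem of Lov\'asz \cite{Lov}, the numbers $\hom(F,A)$, for all $F$, determine $A$ up to isomorphism. Fix $m\geq1$, and retain of each of these numbers only its residue modulo $m$ and whether it is zero. These data correspond to the two kinds of quantifiers of $\CFOL$. We prove the following.
\begin{enumerate}
\item A property which is determined by these data has finite P-rank iff it is $\CFOL$-definable, iff it is determined by finitely many of them (Theorem~\ref{th:main}).
\item For $m=1$ the hypothesis is invariance under homomorphic equivalence. In this case the result extends to parameters with values in any field, and a single connection matrix decides definability. Its rank equals, up to an error of one, the number of vertices on a longest path in the conjunctive queries which define the parameter (Theorem~\ref{th:hom}).
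\item With no invariance at all the converse fails. Finite P-rank imposes no condition on the values of a parameter on almost all graphs (Theorem~\ref{th:ae}).
\end{enumerate}

\subsection*{Earlier work}

Rossman gave three proofs of his theorem, by saturation \cite{Ros08}, by circuit lower bounds \cite{Ros17} and by the Cai--F\"urer--Immerman construction \cite{Ros25}. Special cases were known from \cite{AG,ADK}. All these arguments work with a first order sentence or with its circuits. Our proof of (ii) uses only a rank, and together with the classical Feferman--Vaught Theorem it gives a short proof of Rossman's theorem. To our knowledge, (i) for $m>1$ is new even for properties which are assumed to be $\CFOL$-definable.

Several ingredients have precedents. Products with long paths were used by B.~Larose, C.~Loten and C.~Tardif \cite{LLT} to study first order constraint satisfaction problems. Lemma~\ref{le:two} adapts Splitter's strategy from M.~Grohe, S.~Kreutzer and S.~Siebertz \cite{GKS}. The finiteness properties of tree-depth are due to J.~Ne\v set\v ril and P.~Ossona de Mendez \cite{NO}. Refining idempotents until an extremal one is reached is an idea from \cite{FLS}. Automorphisms are used to cancel homomorphisms modulo a prime by J.~Faben and M.~Jerrum \cite{FJ}.

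\subsection*{Outline of the paper}

Section~\ref{se:frame} sets up the framework and states the two main theorems. Section~\ref{se:limits} discusses their consequences and proves (iii). In Section~\ref{se:hom} we treat homomorphic equivalence, and in Section~\ref{se:mod} counting modulo a prime power. Section~\ref{se:main} combines the two.

\section{Connection Matrices for Products: The Framework}
\label{se:frame}

Vocabularies are finite and relational, with symbols of positive arity. Structures are finite and may be empty. A \emph{tuple of $A$} is a member of one of its relations. The \emph{Gaifman graph} $\Gamma(A)$ joins distinct elements which occur in a common tuple. $A$ is \emph{connected} if $\Gamma(A)$ is non-empty and connected. We write $\lp(A)$ for the largest number of vertices on a path of $\Gamma(A)$, and $A|_W$ for the substructure induced on $W$. The disjoint union of $m$ copies of $A$ is $mA$. The one-element structure in which all relations hold is $\one$.

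We write $A\to B$ if there is a homomorphism from $A$ to $B$, and $A\heq B$ if there are homomorphisms in both directions. The \emph{conjunctive query} $h_F$ has the value $1$ at $A$ if $F\to A$, and $0$ otherwise. A \emph{structure over $X$} is a structure $Y$ with a homomorphism $\pi:Y\to X$. A \emph{lift} of $h:F\to X$ to $Y$ is a homomorphism $g:F\to Y$ with $\pi g=h$. The fibred product $Y\times_XY'$ is the substructure of $Y\times Y'$ induced on the pairs with the same image in $X$.

The \emph{tree-depth} of $A$ is the least height of a rooted forest on its universe in which the ends of each edge of $\Gamma(A)$ are comparable. Depth-first search shows that it is at most $\lp(A)$. We use two standard facts, cf.\ \cite{NO,Ros08}. For a fixed vocabulary and fixed $k$, the structures of tree-depth at most $k$ fall into finitely many $\heq$-classes. Every structure is $\heq$-equivalent to a substructure which is a \emph{core}, i.e., all of whose endomorphisms are automorphisms.

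\subsection*{Product-like operations}

A \emph{parameter} is an isomorphism invariant function on the structures of some vocabulary. Properties are identified with their characteristic functions. An operation $\Box$ is \emph{product-like} if $A\Box B$ is obtained by a fixed quantifier-free vectorized transduction from the disjoint union of $A$ and $B$, in which the two parts are marked. So the universe of $A\Box B$ is a quantifier-free definable set of $d$-tuples, and its relations are quantifier-free definable. The vocabularies of $A$, $B$ and $A\Box B$ may differ. The operation is \emph{sum-like} if $d=1$.

A parameter with values in a field has \emph{finite P-rank} if $M(\Box,f)$ has finite rank for every product-like $\Box$ with the appropriate output vocabulary. If $f$ takes finitely many values, this says that each of these matrices has finitely many distinct rows. We take this as the definition for parameters with values in an arbitrary finite set.

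\begin{thm}[Finite Rank Theorem for $\CFOL$, \cite{KM}; see also \cite{LM}]
\label{th:frt}
Every property definable in $\CFOL$ has finite P-rank.
\end{thm}

The same holds for order-invariant definitions, since we may order the two inputs and order the output lexicographically.

We use two closure properties of finite P-rank. A function of finitely many finite-valued parameters of finite P-rank has finite P-rank, as one sees by counting rows. If $f$ has finite P-rank, $\Box$ is product-like and $D$ is fixed, then $A\mapsto f(A\Box D)$ has finite P-rank. Indeed, quantifier-free transductions compose, and $D$ can be included as a marked part of the row structure.

\subsection*{Cylinders}

\begin{defn}[Cylinders]
A \emph{grading} of $A$ consists of a reflexive symmetric relation $H$ on $A$ and a function $d:A\to\Z$ with $|d(a)-d(a')|\leq1$ for $(a,a')\in H$. For a graded structure $A$ and a digraph $I$, the \emph{cylinder} $A\boxtimes I$ has the universe $A\times I$. A relation $R$ holds of $((a_1,t_1),\dots,(a_r,t_r))$ iff it holds of $(a_1,\dots,a_r)$ and, for all $i,j$ with $(a_i,a_j)\in H$,
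\[
d(a_j)=d(a_i)\ \Rightarrow\ t_i=t_j,\qquad
d(a_j)=d(a_i)+1\ \Rightarrow\ (t_i,t_j)\text{ is an arc of }I.
\]
Let $P_\ell$ be the directed path on $\{1,\dots,\ell\}$, and put $A[\ell]=A\boxtimes P_\ell$. The \emph{cylinder matrix} of $f$ has a row for each graded $A$, a column for each $\ell\geq1$, and the entries $f(A[\ell])$.
\end{defn}

Only the differences of $d$ along $H$ matter, and two binary relations encode them. Hence $\boxtimes$ is product-like. The cylinder is a structure over $A$. A grading pulls back along any homomorphism $Y\to A$, and then $Y\boxtimes I\cong Y\times_A(A\boxtimes I)$.

For distinct elements $u_1,\dots,u_n$, the \emph{grading along $\bar u$} has $d(u_i)=i$ and $d=1$ elsewhere. Its relation $H$ consists of the diagonal and the pairs of consecutive $u_i$.

Let $h:F\to A$ with $A$ graded. The \emph{$H$-components} of $F$ are the components of the spanning subgraph of $\Gamma(F)$ formed by the edges which $h$ maps into $H$. The \emph{span} $s(K)$ of an $H$-component $K$ is the difference between the largest and the least value of $dh$ on $K$.

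\begin{lem}[Lifting Lemma]
\label{le:lift}
If $I=P_{\ell_1}\sqcup\dots\sqcup P_{\ell_n}$, then the number of lifts of $h$ to $A\boxtimes I$ is
\[
\prod_K\ \sum_{i=1}^n\max(\ell_i-s(K),0),
\]
where $K$ ranges over the $H$-components of $F$.
\end{lem}
\begin{proof}
A map $x\mapsto(h(x),t(x))$ is a lift iff, on each $H$-component, $t$ takes its values in one of the paths and $t-dh$ is constant.
\end{proof}

\subsection*{The converse theorems}

Write $A\approx_mA'$ if $\hom(F,A)\equiv\hom(F,A')\pmod m$ for all $F$. It suffices to require this for connected $F$. Write $A\equiv_mA'$ if $A\approx_mA'$ and $A\heq A'$. Note that $A\heq A'$ says that $\hom(F,A)$ and $\hom(F,A')$ vanish for the same $F$.

\begin{thm}[Converse of the Finite Rank Theorem]
\label{th:main}
Let $m\geq1$ and let $\cP$ be a property which is invariant under $\equiv_m$. The following are equivalent.
\begin{enumerate}
\item $\cP$ has finite P-rank.
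\item There are $F_1,\dots,F_n$ such that membership of $A$ in $\cP$ depends only on the values $h_{F_i}(A)$ and $\hom(F_i,A)\bmod m$.
\item $\cP$ is definable in $\CFOL$.
\item $\cP$ is definable in order-invariant $\CFOL$.
\end{enumerate}
\end{thm}

\begin{thm}[Logic-free Homomorphism Preservation Theorem]
\label{th:hom}
Let $f$ be a parameter with values in a field which is invariant under $\heq$. The following are equivalent.
\begin{enumerate}
\item $f$ has finite P-rank.
\item The cylinder matrix of $f$ has finite rank $r$.
\item $f$ is a finite linear combination of conjunctive queries $h_F$.
\end{enumerate}
If these hold, and $b\geq1$ is least such that structures $F$ with $\lp(F)\leq b$ suffice in {\rm(iii)}, then $b-1\leq r\leq b$. If moreover $f$ is a property closed under homomorphisms, then it is definable by an existential positive sentence.
\end{thm}

\section{Merits and Limitations of the Converse}
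\label{se:limits}

\subsection*{Merits}

Theorem~\ref{th:main} says that the method of connection matrices is complete for $\equiv_m$-invariant properties. If such a property is not $\CFOL$-definable, some connection matrix has infinite rank. For $m=1$ the cylinder matrix always serves. This covers all constraint satisfaction problems, with finite or infinite templates.

Say that a logic has the \emph{Feferman--Vaught property for products} if, for each sentence $\phi$ and each product-like $\Box$, the truth value of $\phi$ in $A\Box B$ is determined by the truth values of finitely many sentences in $A$ and in $B$. All properties definable in such a logic have finite P-rank. Hence we get a maximality theorem in the style of Lindstr\"om.

\begin{cor}
Let $\mathcal L$ be any logic with the Feferman--Vaught property for products. Every $\equiv_m$-invariant property definable in $\mathcal L$ is definable in $\CFOL$. Every sentence of $\mathcal L$ which is preserved under homomorphisms between finite structures is equivalent on them to an existential positive sentence.
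\end{cor}

\subsection*{Limitations}

Courcelle \cite{Cou} observed that there are uncountably many recognizable sets of graphs. A stronger phenomenon occurs even for product-like operations.

Let $\cR$ be the class of graphs with the following property, where $n$ is the number of vertices. For every set $T$ of $t$ vertices with $1\leq t\leq\sqrt n$, at most $10nt^{-3/2}$ vertices outside $T$ are adjacent to all or to none of $T$.

\begin{thm}
\label{th:ae}
Almost all graphs belong to $\cR$, and every parameter which vanishes outside $\cR$ has finite P-rank.
\end{thm}
\begin{proof}
Put $s=\lceil10nt^{-3/2}\rceil\geq10n^{1/4}$. In a uniformly random graph, a given $T$ violates the condition with probability at most $(en2^{1-t}/s)^s\leq2^{-ts/4}$. There are at most $n^t$ sets of size $t$, so the total probability tends to $0$.

Fix a product-like $\Box$. Split each $d$-tuple into its part in $A$ and its part in $B$, and sort the tuples by the positions and the atomic types of these parts. The universe of $A\Box B$ becomes a disjoint union of sets $A_i\times B_i$, $i\in J$. Here $J$ depends only on $\Box$, $A_i$ only on $A$, and $B_i$ only on $B$. Adjacency of $(a,b)\in A_i\times B_i$ and $(a',b')\in A_j\times B_j$ depends only on $i,j$ and the atomic types of $(a,a')$ and $(b,b')$. Let $c$ bound $|J|$ and the number of these types.

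Suppose $A\Box B\in\cR$ has $n\geq1$ vertices. Choose $i$ with $|A_i||B_i|\geq n/c$, and assume by symmetry that $\beta=|B_i|\leq|A_i|$, so $\beta\leq\sqrt n$. Fix $b\in B_i$ and put $W=A_i\times\{b\}$. Let $a\in A_j$ and $2\leq t\leq\lceil|B_j|/c\rceil$. There are $t$ vertices $(a,b')\in A_j\times B_j$ for which the type of $(b,b')$ is the same. They lie outside $W$, and each vertex of $W$ is adjacent to all or none of them. Therefore
\[
n/(c\beta)\leq|W|\leq10nt^{-3/2},\qquad\text{provided }t\leq\sqrt n .
\]
Taking $j=i$ gives $\beta\leq100c^5$. The inequality then fails for $t_0=101c^4$. So for each $j$ with $A_j\neq\emptyset$, either $|B_j|<ct_0$ or $|B_j|\leq n<t_0^2$.

Divide $M(\Box,f)$ into finitely many blocks, according to which $A_j$ and which $B_j$ are empty. Within a block, call a column \emph{small} if $|B_j|<t_0^2$ whenever $A_j\neq\emptyset$, and define small rows symmetrically. We have shown that each non-zero entry lies in a small row or a small column. A small column is determined by the sets $B_j$ in question together with the types of pairs of their elements. So the block has only finitely many distinct small columns, and likewise for rows. Hence it has finite rank.
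\end{proof}

Thus continuum many graph properties have finite P-rank, and no countable logic defines them all. This answers negatively both parts of \cite[Problem~2]{LM} in their unrestricted form, the other part being the question for $\CMSOL$ and sum-like operations. For that part a single counterexample can also be read off from \cite{GR}.

Closure under substructures cannot replace closure under homomorphisms either. In the spirit of \cite{Tait}, consider the linearly ordered graphs equipped with a subset of the successor relation and with two unary predicates, which may hold only of the least and only of the greatest element, respectively. Call such a structure \emph{complete} if it has the whole successor relation and both predicates are non-empty. No proper substructure is complete. For each property $\mathcal S\subseteq\cR$, remove the complete structures whose graph is in $\mathcal S$. This gives continuum many properties of finite P-rank which are closed under substructures.

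\section{Proving Definability: Homomorphic Equivalence}
\label{se:hom}

We first show that finite rank allows us to replace any $A$ by $A[b]$, for a fixed $b$. We then show that repeating this replacement destroys all long paths.

By the Lifting Lemma, $h$ lifts to $A[\ell]$ iff all its spans are less than $\ell$. This has three consequences.
\begin{enumerate}[label=(C\arabic*)]
\item If $d$ takes its values among $\ell$ consecutive integers, then $A[\ell]\heq A$.
\item If $A[\ell]$ carries the grading pulled back from $A$, then $A[\ell][\ell']\heq A[\min(\ell,\ell')]$.
\item If $\lp(F)\leq\ell$, then $F\to A[\ell]$ iff $F\to A$.
\end{enumerate}

\subsection*{Shortening cylinders}

\begin{lem}
\label{le:rank}
Let $f$ be invariant under $\heq$, and let its cylinder matrix have rank $r$. Then there is $b\leq r+1$ such that $f(A[b])=f(A)$ for all graded $A$.
\end{lem}
\begin{proof}
Let $c_\ell$ be the $\ell$-th column and $\delta_\ell=c_{\ell+1}-c_\ell$. Suppose $\delta_\ell$ is non-zero in row $A$. By (C2), in row $A[\ell+1]$ the vector $\delta_\ell$ is non-zero and all $\delta_j$ with $j>\ell$ vanish. So the non-zero $\delta_\ell$ are linearly independent, and $\delta_b=0$ for some $b\leq r+1$. By (C1) it remains to show that $\delta_\ell=0$ implies $\delta_{\ell+1}=0$.

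Let $Y=A[\ell+2]$. Grade $Y$ by $d'(a,t)=\max(t-1,1)$, and let $H'$ relate $(a,t)$ to $(a',t')$ iff $(a,a')\in H$ and $t-t'=d(a)-d(a')$. Then $Y[\ell+1]\heq Y$ by (C1). Moreover $Y[\ell]\heq A[\ell+1]$. In one direction use $(a,t)\mapsto((a,t),d'(a,t))$. In the other, map $((a,t),s)$ to $(a,t-1)$ if $d'(a,t)>s$, and to $(a,t)$ otherwise. This is a homomorphism, because $d'-s$ takes the same value on $H'$-related entries of a tuple of $Y[\ell]$. Hence
\[
f(A[\ell+1])=f(Y[\ell])=f(Y[\ell+1])=f(A[\ell+2]).\qedhere
\]
\end{proof}

\subsection*{Cutting a structure twice}

Fix $b\geq1$. Let $\sim$ be the least equivalence relation which contains $\heq$ and all pairs $(A,A[b])$, for all gradings. A \emph{cutting} is a composition of finitely many projections of the form $Y[b]\to Y$. If $X\to A$ is a cutting, then $X\sim A$. Since gradings pull back, $F\times_AX\to F$ is then a cutting for every $F$ over $A$.

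For a homomorphism $\pi:X\to A$ and a subgraph $K$ of $\Gamma(X)$, let $\pi(K)$ be the subgraph of $\Gamma(A)$ formed by the images of the vertices and edges of $K$, with loops discarded. We call $\pi$ \emph{short} if $\pi(K)$ has diameter less than $b$ for every connected $K$.

\begin{lem}
\label{le:short}
For every $A$ there is a short cutting $\pi:X\to A$.
\end{lem}
\begin{proof}
Let $X$ be the fibred product over $A$ of the cylinders $A[b]$, for all gradings with values in $\{0,\dots,|A|\}$. Then $\pi:X\to A$ is a cutting. Let $K$ be connected, $L=\pi(K)$ and $u\in L$. Let $H$ consist of the diagonal and the edges of $L$. Let $d$ be the distance from $u$ in $L$, and $0$ outside $L$. This grading gives a coordinate $t:X\to\{1,\dots,b\}$. The function $t-d\pi$ is constant along each edge of $K$, hence on $K$. So $d<b$ on $L$.
\end{proof}

\begin{lem}
\label{le:two}
If $\sigma:Z\to Y$ and $\pi:Y\to A$ are short, then $\pi\sigma$ factors through a structure of tree-depth at most $b^2+1$.
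\end{lem}
\begin{proof}
Call $\pi\sigma(z)$ the colour of $z$. We build a rooted forest whose nodes are connected induced subgraphs $K$ of $\Gamma(Z)$. Its roots are the components of $\Gamma(Z)$. At each node $K$ choose a vertex $z_K\in K$ and a path $Q_K$ in $\Gamma(Y)$, as follows. For a root, $Q_K$ is the single vertex $\sigma(z_K)$. If $K$ has the parent $K'$, then $Q_K$ is a path from $\sigma(z_{K'})$ to $\sigma(z_K)$ inside $\sigma(K')$ with at most $b$ vertices. It exists because $\sigma$ is short. Let $S_K$ be the vertex set of $\pi(Q_K)$. The children of $K$ are the components which remain when the vertices with colours in $S_K$ are deleted from $K$. Since $z_K$ is deleted, the construction terminates.

Consider a branch $K_0\supset\dots\supset K_n$, with paths $Q_i$ and sets $S_i$. If $j\geq i+2$, then $Q_j\subseteq\sigma(K_{i+1})$, so $S_i\cap S_j=\emptyset$. The graph $Q=Q_0\cup\dots\cup Q_n$ is connected. The function $a\mapsto\max\{i:a\in S_i\}$ changes by at most $1$ along an edge of $\pi(Q)$. It is at most $1$ on $S_0$ and equals $n$ on $S_n$. As $\pi$ is short, $n-1<b$. So the sets $S_i$ on a branch have total size at most $b^2+1$.

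Map $z\in Z$ to the pair consisting of its colour and the node at which it is deleted. Let $F$ be the image of $Z$, with the images of the tuples of $Z$ as its tuples. Then $\pi\sigma$ factors through $F$. Adjacent vertices of $\Gamma(Z)$ are deleted at comparable nodes. Replacing each node $K$ by a chain on its at most $|S_K|$ pairs gives the required forest.
\end{proof}

\begin{prop}[Normal form]
\label{pr:nf}
For every $A$ there is $C\sim A$ with $\lp(C)\leq b$.
\end{prop}
\begin{proof}
Put $k=b^2+1$. By Lemmas~\ref{le:short} and \ref{le:two}, some cutting $Z\to A$ factors as $Z\to F\to A$, where $F$ has tree-depth at most $k$. The factorization gives $F\times_AZ\heq Z$. Therefore
\begin{equation}
\label{eq:sandwich}
F\ \sim\ F\times_AZ\ \heq\ Z\ \sim\ A,\qquad\text{and}\qquad F\to A.
\end{equation}
Among the structures of tree-depth at most $k$ in the $\sim$-class of $A$, choose a core $C$ which is minimal with respect to $\to$. This is possible because there are only finitely many $\heq$-classes of them.

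Suppose $\Gamma(C)$ has a path with $b+1$ vertices, and grade $C$ along it. Applying \eqref{eq:sandwich} to $C[b]$ gives $F'\sim C$ of tree-depth at most $k$ with $F'\to C[b]\to C$. By minimality $C\to F'$, so $C\to C[b]$. The composition $C\to C[b]\to C$ is an automorphism, so the identity of $C$ lifts to $C[b]$. But it has an $H$-component of span $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
(iii) implies (i) by Theorem~\ref{th:frt}, and (i) clearly implies (ii). Assume (ii) and take $b\leq r+1$ from Lemma~\ref{le:rank}. Then $f$ is invariant under $\sim$. Let $F_1,\dots,F_n$ be structures with $\lp(F_i)\leq b$ which represent all such structures up to $\heq$. By (C3) each $h_{F_i}$ is invariant under $\sim$.

Suppose all $h_{F_i}$ agree on $A$ and $A'$, and let $C,C'$ be normal forms of $A,A'$. Then $h_C(C')=h_C(A')=h_C(A)=h_C(C)=1$, and by symmetry $C\heq C'$. So $f(A)=f(A')$. Thus $f$ is a function of the $h_{F_i}$, and hence a polynomial in them. Since $h_Fh_{F'}=h_{F\sqcup F'}$ and $h_\emptyset=1$, we get (iii) with $\lp(F)\leq r+1$.

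Conversely, if $\lp(F)\leq b$ for all $F$ in (iii), then by (C3) the columns with $\ell\geq b$ coincide, so $r\leq b$. Finally, the normal form of $A$ maps to $A$. So a property which is closed under homomorphisms is the disjunction of the queries $h_{F_i}$ for those $F_i$ which have the property.
\end{proof}

\section{Proving Definability: Counting Modulo a Prime Power}
\label{se:mod}

The proof of Lemma~\ref{le:two} identifies elements, and this changes homomorphism numbers. For modular counting we need a different argument. We treat an additive parameter as if it counted the homomorphisms from some unknown structures. The cylinders bound the length of paths in these structures. We then locate a canonical set which meets all their longest paths, and use induction.

\subsection{Measures}

A \emph{pattern over $X$} is a pair $(F,h)$ with $F$ connected and $h:F\to X$. We call $h(x)$ the \emph{colour} of $x$. Given a modulus $m$, the \emph{weight function} $w_Y$ of a structure $Y$ over $X$ assigns to $(F,h)$ the number of lifts of $h$ to $Y$, modulo $m$. We have
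\[
w_{Y\sqcup Y'}=w_Y+w_{Y'},\qquad w_{Y\times_XY'}=w_Yw_{Y'},\qquad w_X=1 .
\]
So the weight functions form a ring $R(X)$. A homomorphism $\pi:Y\to X$ induces maps $\pi^*:R(X)\to R(Y)$ and $\pi_*:R(Y)\to R(X)$ by
\[
(\pi^*v)(F,g)=v(F,\pi g),\qquad(\pi_*w)(F,h)=\sum_{g:\ \pi g=h}w(F,g).
\]
They are realized by the fibred product with $Y$ and by composition with $\pi$, respectively. They satisfy $\pi_*(\pi^*v\cdot w)=v\cdot\pi_*w$.

A \emph{domain} is a non-empty class $\cK$ of structures over a fixed \emph{base} $B$ which is closed under $\sqcup$, contains all structures over each of its members, and is $\FOL$-definable. Here the map to $B$ is encoded by unary predicates. A parameter on $\cK$ has finite P-rank if its extension by a constant has. On $\cK$ we write $A\approx_mA'$ if $w_A=w_{A'}$ in $R(B)$. For $B=\one$ this is the earlier relation.

\begin{defn}[Measures]
Let $q$ be a prime power. A \emph{measure modulo $q$} is a parameter $f:\cK\to\Z/q$ of finite P-rank which is invariant under $\approx_q$ and satisfies $f(A\sqcup A')=f(A)+f(A')$.
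\end{defn}

\begin{lem}
\label{le:red}
Let $G$ be a finite-valued, $\approx_m$-invariant parameter of finite P-rank on a domain $\cK$. Then $G$ is a function of finitely many measures on $\cK$, modulo the maximal prime power divisors of $m$. They can be chosen to vanish on every $U$ such that $G(D\sqcup U)=G(D)$ for all $D\in\cK$.
\end{lem}
\begin{proof}
The $\approx_m$-classes form an abelian group under $\sqcup$, of exponent dividing $m$. The $U$ in the statement form a subgroup, and its cosets correspond to the distinct rows of $M(\sqcup,G)$. So the quotient is finite. The coset of $A$ determines $G(A)$, and it is determined by finitely many of the parameters $A\mapsto G(D\sqcup A)$. Embed the quotient in a finite product of groups $\Z/q$, with $q$ as in the statement. Each coordinate $f$ is additive and has finite P-rank. If $A\approx_qA'$, then $(m/q)A\approx_m(m/q)A'$. As $m/q$ is a unit modulo $q$, we get $f(A)=f(A')$.
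\end{proof}

A parameter $f:\cK\to\Z/q$ has \emph{degree at most $N$} if, for each $A\in\cK$, the function $W\mapsto f(A|_W)$ is a polynomial of degree at most $N$ in the characteristic vector $(x_a)_{a\in A}$ of $W$. By M\"obius inversion this means that
\begin{equation}
\label{eq:deg}
\sum_{W\subseteq A}(-1)^{|A\setminus W|}f(A|_W)=0\qquad\text{for all }A\in\cK\text{ with }|A|>N.
\end{equation}

\begin{thm}[Bounded Degree Theorem]
\label{th:deg}
Every measure has bounded degree.
\end{thm}

The proof occupies the rest of this section. From now on the modulus is a fixed power $q$ of a prime $p$.

\begin{lem}
\label{le:comp}
If $f_1,\dots,f_n:\cK\to\Z/q$ have bounded degree, then so has $\gamma(f_1,\dots,f_n)$ for every function $\gamma:(\Z/q)^n\to\Z/q$.
\end{lem}
\begin{proof}
Write $(f_1,\dots,f_n)(A|_W)=\sum_{|S|\leq N}x^Sv_S$, with $x^S=\prod_{a\in S}x_a$ and $v_S\in V=(\Z/q)^n$. In the group ring $(\Z/q)[V]$ this element of $V$ equals $\prod_S\bigl(1+x^S([v_S]-1)\bigr)$. The elements $[v]-1$ are nilpotent, since their $q$-th powers are divisible by $p$. So there is $s$, depending only on $q$ and $n$, such that every product of $s$ of them vanishes. Hence our product has degree at most $sN$ in the $x_a$. Now apply the linear extension of $\gamma$.
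\end{proof}

\subsection{Events and points}

Let $f$ be a measure and $X\in\cK$. Then $f_X(w_Y)=f(Y)$ is a well-defined additive function on $R(X)$, and $f_Y=f_X\circ\pi_*$ for $\pi:Y\to X$.

An \emph{event} over $X$ is a $\{0,1\}$-valued element of $R(X)$. We identify it with a set of patterns. The events form a Boolean algebra. An event $e$ is \emph{null} if $f_X(ew)=0$ for all $w\in R(X)$. For fixed $X$ the operation $\times_X$ is product-like, so the matrix $(f_X(vw))_{v,w}$ has finitely many distinct rows. Events with the same row differ by a null event. Hence the Boolean algebra of events modulo null events is finite.

We call its atoms the \emph{points} of $f$ over $X$. For each point $\omega$ we choose a representing event $e_\omega$. We say that $\omega$ \emph{satisfies} $e$ if $e_\omega\setminus e$ is null. The events satisfied by $\omega$ form an ultrafilter, and an event is null iff no point satisfies it.

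Let $\pi:Y\to X$. Since $f_Y(\pi^*e\cdot w)=f_X(e\cdot\pi_*w)$, the map $\pi^*$ preserves null events. So each point $\Omega$ over $Y$ determines a point $\omega$ over $X$, such that $\omega$ satisfies $e$ iff $\Omega$ satisfies $\pi^*e$. We call $\Omega$, together with $\pi$, a \emph{refinement} of $\omega$. Refinements are obtained as follows.
\begin{equation}
\label{eq:ref}
\parbox{0.85\textwidth}{If $e'$ is an event over $Y$, and $\pi_*e'$ is an event satisfied by $\omega$, then some refinement of $\omega$ over $Y$ satisfies $e'$.}
\end{equation}
Indeed, $f_Y(e'\cdot\pi^*e_\omega\cdot\pi^*w)=f_X(e_\omega w)$ is non-zero for some $w$, so $e'\cdot\pi^*e_\omega$ is not null.

If $\omega$ is a point over $C$, then $f^\omega(Y)=f_C(e_\omega w_Y)$ is a measure on the domain of all structures over the base $C$. We call it the \emph{localization} of $f$ at $\omega$. Its points are exactly the refinements of $\omega$.

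For each substructure $X'$ of $X$, not necessarily induced, $w_{X'}$ is the event that the pattern maps into $X'$. So it is also an event that the image of the pattern, with its elements and tuples, is exactly $X'$. A point satisfies exactly one of these events. We call this $X'$ its \emph{image}, and the number of elements of $X'$ its \emph{size}. The image of a refinement of $\omega$ maps onto the image of $\omega$.

\begin{lem}
\label{le:size}
A measure has degree at most $N$ iff all its points have size at most $N$.
\end{lem}
\begin{proof}
The event that the set of colours used is exactly $S\subseteq X$ equals
\[
o_S=\sum_{W\subseteq S}(-1)^{|S\setminus W|}w_{X|_W}.
\]
If $o_S$ is null whenever $|S|>N$, then taking $S=X$ gives \eqref{eq:deg}. Conversely, $f_X(o_Sw_Y)$ is an alternating sum of the values of $f$ on the unions of $|S|$ fibres of $Y$. It vanishes if $|S|$ exceeds the degree.
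\end{proof}

\subsection{Longest paths}

Call two elements of a pattern \emph{neighbours} if some tuple contains both. They may be equal. \emph{Local formulas} are built from ``$x$ has colour $a$'' by Boolean operations and ``$x$ has a neighbour which satisfies $\phi$''. For a sequence $\bar u$ of distinct elements of $X$, let $[\bar u]$ be the set of patterns whose Gaifman graph has a path with the colour sequence $\bar u$.

\begin{lem}
\label{le:local}\
\begin{enumerate}
\item For every finite set $\Delta$ of local formulas over $X$ there are $\pi:X'\to X$ and an event $e$ over $X'$ with the following property. Each pattern over $X$ has exactly one lift in $e$, and the colour of an element in this lift determines which formulas of $\Delta$ it satisfies.
\item $[\bar u]$ is an event.
\end{enumerate}
\end{lem}
\begin{proof}
Over any structure, let $a$ be a colour and $S$ a set of colours. It is an event that no element of colour $a$ has a neighbour with colour in $S$: delete the tuples which contain $a$ and meet $S$. It is also an event that every element of colour $a$ has such a neighbour. To see this, add $q-1$ twins of $a$, and delete the tuples which contain a new twin and an element over $S$. In a lift, each element of colour $a$ then has one possible value if it has such a neighbour, and $q$ values otherwise. These choices are independent.

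Let $X'$ have the universe $X\times2^X$ and all tuples which project to tuples of $X$. Let $e$ say that the second coordinate of each element is the set of $X$-colours of its neighbours. This is an intersection of events of the two kinds above. It proves (i) for formulas of nesting depth one, and iteration gives the general case.

For (ii), apply (i) to the local formula which says that a walk with the colour sequence $\bar u$ starts at $x$. Such a walk is a path. Let $o$ be the event that some colour of $X'$ which makes this formula true is used. Then $[\bar u]=\pi_*(eo)$.
\end{proof}

We say that $\bar u=(u_1,\dots,u_n)$ is an \emph{$n$-path} of a point if the point satisfies $[\bar u]$. The event $\pi^*[\bar u]$ is the union of the events $[\bar v]$ with $\pi\bar v=\bar u$. Hence every $n$-path of a point lifts to an $n$-path of each refinement. Let $\lambda(f)$ be the supremum of the $n$ for which some point of $f$ has an $n$-path. We put $\lambda(f)=0$ if $f$ has no points, in which case $f=0$.

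\begin{lem}
\label{le:paths}
$\lambda=\lambda(f)$ is finite, and any two $\lambda$-paths of the same point share an element.
\end{lem}
\begin{proof}
Let $\bar u$ be an $n$-path of a point $\omega$ over $X$, and grade $X$ along $\bar u$. Put $I_j=P_j\sqcup(q-1)P_{j-1}$ for $j\geq1$, with $P_0$ empty. By the Lifting Lemma, the weight function of $X\boxtimes I_j$ is the event that all spans are less than $j$. The point $\omega$ satisfies it iff $j\geq n$. Choose $Y$ over $X$ such that $w_Y$ is a multiple of $e_\omega$ and $f(Y)\neq0$. Then $f(Y\boxtimes I_j)\neq0$ iff $j\geq n$. So different $n$ give different rows of $M(\boxtimes,f)$, and $\lambda$ is finite.

Suppose $\bar u$ and $\bar v$ are disjoint $\lambda$-paths of $\omega$. In a pattern from $[\bar u]\cap[\bar v]$, let $U$ and $V$ be the disjoint sets of elements which lie on a path coloured $\bar u$, respectively $\bar v$. Membership in $U$, membership in $V$, and having distance $j$ from $U$ for $j\leq\lambda$, are expressed by local formulas. Apply Lemma~\ref{le:local}(i) to these formulas.

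We claim that the lift in $e$ of such a pattern has a path with $\lambda+1$ elements of distinct colours. Take a shortest path $x_0,\dots,x_n$ from $U$ to $V$. If $n\geq\lambda$, use $x_0,\dots,x_\lambda$. Otherwise extend the path at $x_0$ by the longer part of a path coloured $\bar u$ through $x_0$, and at $x_n$ by the longer part of a path coloured $\bar v$ through $x_n$. Each part has at least $(\lambda+1)/2$ elements. The inner $x_i$ lie outside $U\cup V$ and have different distances from $U$. This proves the claim.

Since $\pi_*e=1$, by \eqref{eq:ref} some refinement of $\omega$ satisfies $e$. It also satisfies $\pi^*([\bar u]\cap[\bar v])$. By the claim it has a $(\lambda+1)$-path, a contradiction.
\end{proof}

A \emph{transversal} of a point over $X$ is a subset of $X$ which meets all its $\lambda$-paths.

\begin{lem}[Roots]
\label{le:root}
Let $\lambda(f)\geq1$. There are a point $\omega_0$ over some $C$ and distinct $c_1,\dots,c_t\in C$ such that every refinement $\Omega$ of $\omega_0$ has exactly one transversal $\{r_1,\dots,r_t\}$ with $r_i$ over $c_i$.
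\end{lem}
\begin{proof}
Let $t(\omega)$ be the least size of a transversal of $\omega$, and $\cT(\omega)$ the set of transversals of this size. By Lemma~\ref{le:paths}, $t(\omega)\leq\lambda$. Choose $\omega_0$ with $t=t(\omega_0)$ maximal, and subject to this with $|\cT(\omega_0)|$ minimal.

Let $\Omega$ refine $\omega_0$ via $\pi$. As paths lift, $\pi$ maps transversals to transversals. So $t(\Omega)=t$, and $\pi$ maps each $T\in\cT(\Omega)$ bijectively onto a member of $\cT(\omega_0)$. The set $\pi T$ determines $T$. Indeed, for $c\in\pi T$, minimality gives a $\lambda$-path of $\omega_0$ which meets $\pi T$ only in $c$. Fix a lift of this path to $\Omega$. Then $T$ must contain the element of the lift which lies over $c$.

Thus $\cT(\Omega)\to\cT(\omega_0)$ is injective, and by the choice of $\omega_0$ it is bijective. Take any $\{c_1,\dots,c_t\}\in\cT(\omega_0)$.
\end{proof}

We call $\bar r$ the \emph{root} of $\Omega$. By uniqueness, if $\Omega'$ refines $\Omega$ via $\sigma$, then $\sigma$ maps the root of $\Omega'$ to the root of $\Omega$.

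\subsection{The induction step}

\begin{lem}
\label{le:step}
Let $\lambda=\lambda(f)\geq1$ and let $\omega_0$ be as in Lemma~\ref{le:root}. Assume that all measures $f'$ with $\lambda(f')<\lambda$, for all vocabularies and domains, have bounded degree. Then $f^{\omega_0}$ has bounded degree.
\end{lem}
\begin{proof}
Replace $f$ by $f^{\omega_0}$. The base is now $C$, and every point has a root. For $A$ over $C$ and $\bar r$ over $\bar c$, let $\rho_{A,\bar r}$ be the union of the events $e_\Omega$ for the points $\Omega$ over $A$ with root $\bar r$. Then
\begin{equation}
\label{eq:roots}
f(A)=\sum_{\bar r}f_A(\rho_{A,\bar r}).
\end{equation}

Fix the structure $S$ induced on $\bar r$. There are finitely many possibilities. Let $\tau'$ have a relation symbol for each old symbol and each way of filling a proper subset of its positions with elements $r_i$. A structure which contains $S$ as an induced substructure is then described by a $\tau'$-structure $U$ on its remaining elements. We denote it by $U^+$. Let $C'$ be the $\tau'$-structure on the universe of $C$ in which $c_i$ is substituted for $r_i$. Then the structures $U$ over $C'$ correspond to the structures $U^+$ over $C$ with $\bar r$ over $\bar c$. Put
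\[
G(U)=f_{U^+}(\rho_{U^+,\bar r}).
\]
By \eqref{eq:roots}, if $G$ has degree at most $N$ for each $S$, then $f$ has degree at most $N+t$.

Let $U$ be a structure over $V$, where $V$ is over $C'$. We get $\sigma:U^+\to V^+$, and $r_i$ is the only preimage of $r_i$. Since roots map to roots, $\sigma^*\rho_{V^+,\bar r}$ and $\rho_{U^+,\bar r}$ differ by a null event. Therefore
\begin{equation}
\label{eq:G}
G(U)=f_{V^+}(\rho_{V^+,\bar r}\cdot w_{U^+}).
\end{equation}
A pattern $(F,h)$ over $V^+$ induces a $\tau'$-structure over $V$ on the set $h^{-1}(V)$. The weight $w_{U^+}(F,h)$ is the product of the values of $w_U$ at the components of this structure.

First take $V=C'$. Then \eqref{eq:G} shows that $G$ is $\approx_q$-invariant. It also shows that $G(U)=f(U^+\times_{V^+}E)$ for a fixed structure $E$, so $G$ has finite P-rank. Let $f_1,\dots,f_n$ be the measures which Lemma~\ref{le:red} provides for $G$.

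We claim that $\lambda(f_j)<\lambda$. Let $\bar u$ be a sequence of $\lambda$ distinct elements of a structure $Z$ over $C'$. Let $U$ be a structure over $Z$ such that $w_U$ vanishes outside $[\bar u]$. We have to show that $f_j(U)=0$. For any $D$ over $C'$, regard $D\sqcup U$ and $D$ as structures over $V=D\sqcup Z$. By the product formula, the weight functions of $(D\sqcup U)^+$ and $D^+$ agree on all patterns over $V^+$ outside $[\bar u]$. But $\rho_{V^+,\bar r}\cap[\bar u]$ is null, because roots are transversals and $\bar u$ avoids $\bar r$. So \eqref{eq:G} gives $G(D\sqcup U)=G(D)$, and hence $f_j(U)=0$. This proves the claim.

By assumption the $f_j$ have bounded degree. By Lemma~\ref{le:comp}, so has $G$.
\end{proof}

\subsection{Maximal points}

Lemma~\ref{le:step} gives a bound only after localization. The next lemma makes the bound uniform. Call a point \emph{maximal} if none of its refinements has larger size.

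\begin{lem}
\label{le:max}
The maximal points of a measure have bounded size.
\end{lem}
\begin{proof}
Let $\omega$ be a maximal point over $X$. By \eqref{eq:ref} we may assume that $X$ is its image, so $X$ is connected. Choose $e_\omega$ inside the event $o$ that the image is $X$, and put $c=f_X(e_\omega)$.

Let $\pi:Y\to X$. By maximality, the image of each refinement of $\omega$ over $Y$ is mapped isomorphically onto $X$. So it equals $s(X)$ for a lift $s$ of the identity of $X$. The event $o_s$ that the image is $s(X)$ satisfies $\pi_*o_s=o$. Hence
\begin{equation}
\label{eq:eval}
f_X(e_\omega w_Y)=f_Y(\pi^*e_\omega)=\sum_sf_Y(\pi^*e_\omega\cdot o_s)=c\cdot w_Y(X,\mathrm{id}).
\end{equation}
As $e_\omega$ is not null, $c\neq0$. By \eqref{eq:eval}, $\omega$ satisfies exactly the events which contain the pattern $(X,\mathrm{id})$. In particular $\lp(X)\leq\lambda(f)$.

Let $\mathfrak G$ be the group of automorphisms of $X$ over the base $B$. For $\alpha\in\mathfrak G$ the patterns $(X,\alpha)$ and $(X,\mathrm{id})$ are isomorphic. So $\omega$ satisfies $e=\bigcap_{\alpha\in\mathfrak G}\alpha^*e_\omega$, and $f_X(e)=c$. The maps $h$ with $(F,h)\in e$ are surjective, so $\mathfrak G$ acts freely on them by composition. If $q$ divided $|\mathfrak G|$, the image of $e$ in $R(B)$ would be $0$, and so $c=0$. Thus $X$ has no automorphism of order $q$ over $B$.

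Take a forest of height at most $\lambda(f)$ which witnesses the tree-depth of $X$. It is a tree, as $X$ is connected. Label each element by its image in $B$ and by the atomic type of the sequence formed by it and its ancestors. No element has $q$ children with isomorphic labelled subtrees, since permuting these subtrees cyclically would be an automorphism of order $q$. By induction on the height, $|X|$ is bounded in terms of $\lambda(f)$, $q$, $|B|$ and the vocabulary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deg}]
We use induction on $\lambda(f)$, for all vocabularies and domains at once. Let $\omega$ be a point of $f$. We have $1\leq\lambda(f^\omega)\leq\lambda(f)$, so Lemma~\ref{le:step} applies to $f^\omega$. With Lemma~\ref{le:size} it gives a refinement of $\omega$ whose refinements have bounded size. One of these has the largest size, and it is a maximal point of $f$. Its size is at least that of $\omega$. By Lemma~\ref{le:max} the points of $f$ have bounded size, and Lemma~\ref{le:size} completes the proof.
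\end{proof}

\begin{cor}
\label{co:lin}
Every measure on a domain with base $\one$ is a finite $\Z/q$-linear combination of functions $\hom(F,\cdot)$.
\end{cor}
\begin{proof}
Let $f$ have degree at most $N$. The weight functions of the members of $\cK$ with at most $N$ elements generate a finite group. Evaluation at finitely many connected $F$ embeds it into some $(\Z/q)^s$. As $\Z/q$ is injective as a module over itself, $f$ extends to a linear form on $(\Z/q)^s$. So on these members $f$ is a linear combination of functions $\hom(F,\cdot)$.

Write each $\hom(F,\cdot)$ as the sum of the numbers of injective homomorphisms from the quotients of $F$, and discard the quotients with more than $N$ elements. The resulting parameter has degree at most $N$ and agrees with $f$ on the members with at most $N$ elements. By \eqref{eq:deg} it equals $f$ on $\cK$. Finally, numbers of injective homomorphisms are integer combinations of homomorphism numbers, by M\"obius inversion.
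\end{proof}

\section{Proof of the Converse of the Finite Rank Theorem}
\label{se:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(ii) implies (iii), because nested modular counting quantifiers count tuples modulo $m$. Clearly (iii) implies (iv), and (iv) implies (i) by Theorem~\ref{th:frt} and the remark after it.

Assume (i), and let $f$ be the characteristic function of $\cP$. Number the finitely many distinct rows of $M(\sqcup,f)$, and let $f_0(A)\in\mathbb Q$ be the number of the row of $mA$. If $A\heq A'$, then $mA\equiv_mmA'$. So $f_0$ is invariant under $\heq$. It is a function of finitely many parameters $A\mapsto f(mA\sqcup D)$, so it has finite P-rank. By Theorem~\ref{th:hom} there is a finite set $\mathcal F$ of connected structures such that $f_0(A)$ depends only on the \emph{type} $\{F\in\mathcal F:F\to A\}$.

Fix a type $\mathcal G$ which occurs, and let $N$ be the disjoint union of its members. Let $\cK$ be the class of structures which admit no homomorphism from any member of $\mathcal F\setminus\mathcal G$. It is a domain with base $\one$, and it contains $N$. For $A\in\cK$ the structure $\bar A=A\sqcup mN$ has type $\mathcal G$. Put $G(A)=f(\bar A)$. This parameter has finite P-rank on $\cK$.

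We claim that $G$ is invariant under $\approx_m$. Let $A\approx_mA'$ in $\cK$. The rows of $m\bar A$ and $m\bar A'$ in $M(\sqcup,f)$ are equal, and $\bar A\sqcup m\bar A'\equiv_m\bar A'\sqcup m\bar A$. Therefore
\[
f(\bar A)=f(\bar A\sqcup m\bar A)=f(\bar A\sqcup m\bar A')=f(\bar A'\sqcup m\bar A)=f(\bar A'\sqcup m\bar A')=f(\bar A').
\]

By Lemma~\ref{le:red} and Corollary~\ref{co:lin}, $G(A)$ depends only on finitely many numbers $\hom(F,A)$ modulo $m$. If $A$ itself has type $\mathcal G$, then $A\equiv_m\bar A$, so $f(A)=G(A)$. As there are finitely many types, (ii) follows.
\end{proof}

\end{document}
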